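\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\C{{\mathbb{C}}}
\newcommand\F{{\mathbb{F}}}
\newcommand\cA{{\mathcal{A}}}
\newcommand\cB{{\mathcal{B}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cT{{\mathcal{T}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\cY{{\mathcal{Y}}}
\newcommand\cZ{{\mathcal{Z}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ov}{ov}

\title{The complexity of generalized DFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite group $G$, we determine the arithmetic complexity of the generalized Discrete Fourier Transform (DFT) in prescribed bases, up to a factor $|G|^{o(1)}$. It is $\sum_\rho \dim(\rho)^\omega$, where $\rho$ runs over the irreducible complex representations and $\omega$ is the exponent of matrix multiplication. The upper bound holds for every choice of bases, and the lower bound for almost every choice.

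It follows that the exponent $\omega/2$, obtained by Hsu and Umans for groups of Lie type and by Umans for all finite groups, is optimal for the class of all finite groups. In particular, exponent one is possible in prescribed bases if and only if $\omega=2$. This equivalence already holds for the affine groups, even when their large representation is given by integer matrices with $O(|G|^\eta)$-bit entries, for any fixed $\eta>0$. We also show that no choice of subgroup chain removes the dependence on rectangular matrix multiplication from algorithms that handle all adapted bases. The complexity in the most favorable bases is a different quantity, which we do not determine.
\end{abstract}

\section{Introduction}

Fix a finite group $G$ and a complete set $\irr(G)$ of irreducible complex matrix representations, and write $d_\rho=\dim(\rho)$. The generalized DFT is the linear map
\[F:\ \sum_{g\in G}c_g\,g\ \longmapsto\ \bigoplus_{\rho\in\irr(G)}\ \sum_{g\in G}c_g\,\rho(g).\]
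It depends on the basis in which each $\rho$ is written. We follow the convention of Umans \cite{U19}: the bases are prescribed, and an algorithm must handle whichever bases it is given. The model is that of non-uniform arithmetic circuits, so the circuit and its constants may depend on the representations in any way.

Hsu and Umans \cite{HU} showed that $O(|G|^{\omega/2+\epsilon})$ operations suffice for groups of Lie type, and Umans \cite{U19} extended this to all finite groups. Hsu and Umans proposed $\omega/2$ as the optimal exponent. They also asked whether $\omega$ really belongs in the answer: is there a family of groups for which an exponent one DFT would force $\omega=2$?

In this paper we settle both points for prescribed bases, and we find the complexity group by group. Set
\[D(G)=\sum_{\rho\in\irr(G)}d_\rho^{\,\omega},\]
a number between $|G|$ and $|G|^{\omega/2}$. Our results are these:
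\begin{itemize}
\item for every nontrivial $G$, the DFT needs at least $D(G)/55$ operations in almost all bases, and in almost all unitary bases (Theorem \ref{thm:lower}).
\item for every $G$, the DFT can be computed in all bases with $O(|G|^\epsilon D(G))$ operations. Thus $D(G)$ is the complexity of the DFT up to a factor $|G|^{o(1)}$, and the exponent for the class of all finite groups is exactly $\omega/2$ (Theorem \ref{thm:main} and Corollary \ref{cor:exponent}).
\item the hard bases need not involve transcendental or enormous numbers. For the affine groups, and any $\eta>0$, exponent one for integer representations with $O(|G|^\eta)$-bit entries already implies $\omega=2$ (Theorem \ref{thm:integer} and Corollary \ref{cor:integer}).
\item matrix multiplication remains necessary if the algorithm may choose a chain of subgroups and insist on bases adapted to it. For the Suzuki groups, exponent one in this setting implies that an $r\times r$ matrix and an $r\times r^9$ matrix can be multiplied in nearly linear time (Theorem \ref{thm:suzuki}).
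\end{itemize}

There is a second version of the question, in which the algorithm chooses the bases outright. We do not resolve that version. Our results do show that the two versions have different answers for familiar families unless $\omega=2$; see Figure \ref{fig:table}.

\paragraph{The main idea.} A change of basis conjugates each $\sum_g c_g\rho(g)$ by a matrix $X_\rho$, which looks like matrix multiplication. But $X_\rho$ is not an input. The circuit may be rewired for each $X$, and its constants may be arbitrary functions of $X$. So a fast DFT does not directly give a way to multiply two unknown matrices.

However, there are only finitely many wirings of a given size, so one wiring serves a dense set of bases. We differentiate the circuit along this set. The derivative with respect to any one constant has rank at most one, while the derivative of the DFT with respect to the basis is a commutator. Equating the two gives a bilinear algorithm for commutators, with one multiplication per wire, and commutators contain matrix products. The same argument bounds the dimension of any family of easy bases. Together with B\'ezout's inequality, this lets us count the easy integer bases.

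For the upper bound we measure cost relative to $D(G)$, and we allow twisted group algebras. The relative cost is then \emph{additive} over a normal subgroup and its quotient. This leaves only the simple groups, where we use a variant of the double subgroup reduction of \cite{HU}.

\subsection{Past and related work}

Background on generalized DFTs is in \cite{CB} and \cite[Chapter 13]{BCS}. Nearly linear algorithms in specially chosen bases are known for supersolvable groups \cite{Baum} and symmetric groups \cite{Clausen,Maslen}. The recent preprint \cite{QL} gives quasi-linear transforms for solvable groups and for $\SL_2(\F_q)$. By Theorem \ref{thm:lower}, none of these bounds extends to all bases unless $\omega=2$. The separation of variables method \cite{MR,MRW} works with bases adapted to a chain of subgroups, which is the setting of Section \ref{sec:adapted}.

For arbitrary groups and bases, the best published upper bound that we know of is that of \cite{U19}. Combined with the recent bound $\omega\le 9/4$ \cite{OAI,ABZ}, it gives exponent $9/8$.

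Differentiating a linear circuit along its wires to bound a tensor rank is not new. It is used in \cite[Appendix B.1]{WHT} to extract rectangular matrix multiplication from circuits for Kronecker powers. Lemma \ref{lem:tangent} is the form of that idea that we need. Counting by degree bounds goes back to Heintz and Schnorr \cite{HS}. Clifford theory, which underlies Lemma \ref{lem:normal}, has long been used for DFTs, for example in \cite{CB,U19}.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Group $G$ & Exact exponent, prescribed bases & Known for special bases\\
\hline
$\F_p\rtimes\F_p^*$ & $\omega/2$ & exponent $1$ \cite{Baum}\\
$S_n$ & $\omega/2$ & exponent $1$ \cite{Clausen}\\
$\SL_2(\F_q)$ & $(\omega+1)/3$ & exponent $1$ \cite{QL}\\
\hline
\end{tabular}
\end{center}
\caption{Some cases of Theorem \ref{thm:main}. The affine group has an irrep of dimension $p-1$. The group $S_n$ has $|G|^{o(1)}$ irreps. The group $\SL_2(\F_q)$ has $\Theta(q)$ irreps, of dimension at most $q+1$.}
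\label{fig:table}
\end{figure}

\subsection{Notation and preliminaries}

We work over $\C$, and $\log$ means $\log_2$. Closure and density refer to the Zariski topology. A family of groups has \emph{exponent $\alpha$} if, for each $\epsilon>0$, every DFT over every group $G$ in the family can be computed with $O_\epsilon(|G|^{\alpha+\epsilon})$ operations.

The nodes of a \emph{linear circuit} are its inputs, the constant $0$, and its gates. Each gate computes $\alpha u+\beta v$ from two earlier nodes $u,v$, where $\alpha,\beta\in\C$. Each output is one of the nodes. Let $L(M)$ be the least number of gates in a linear circuit for the linear map $M$. A general circuit for $M$ with $s$ operations $+,-,\times,\div$ gives $L(M)\le s$: replace each node by its differential at a point where all divisions are defined. Conversely, a linear gate costs three operations. So it suffices to study $L$.

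Fix one DFT $F$ over $G$, and let $\cB=\prod_\rho \GL_{d_\rho}(\C)$. Up to the order of the blocks, the DFTs over $G$ are the maps
\[F_X(c)=X\,F(c)\,X^{-1},\qquad X\in\cB.\]

\begin{proposition}\label{prop:trivial}
If $|G|>1$, then $L(F_X)\ge |G|$ for every $X$.
\end{proposition}
\begin{proof}
The map $F_X$ is invertible, so its outputs are $|G|$ distinct nonzero nodes. Each row of $F_X$ either consists of ones or sums to zero, so no output is an input.
\end{proof}

For a linear space $\mathcal M$ of linear maps, let $R(\mathcal M)$ be the least number of rank one maps whose span contains $\mathcal M$. This is the tensor rank of the bilinear map $(M,x)\mapsto Mx$. It is subadditive under sums of spaces. It does not increase when we pass to a subspace, or compose with fixed linear maps on either side. We write $\langle a,a,m\rangle$ for the space of maps $B\mapsto AB$ on $\C^{a\times m}$, where $A\in\C^{a\times a}$. We need the asymptotic sum inequality.

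\begin{theorem}[Sch\"onhage \cite{Sch}]\label{thm:sch}
$R\left(\bigoplus_i\langle a_i,a_i,a_i\rangle\right)\ge\sum_i a_i^\omega$.
\end{theorem}

\section{The commutator reduction}

We first turn a family of small circuits into a single bilinear algorithm.

\begin{lemma}\label{lem:tangent}
Let $\cZ$ be an irreducible affine variety, and let $M$ be a morphism from $\cZ$ to a space of matrices. Suppose that $L(M(z))\le s$ for a dense set of $z$. Then at some smooth point $z\in\cZ$,
\[R\big(dM_z(\Tan_z\cZ)\big)\le 2s.\]
\end{lemma}
\begin{proof}
A circuit with $s$ gates consists of a \emph{wiring} $w$, which names the two predecessors of each gate and the output nodes, and a vector $\gamma\in\C^{2s}$ of constants, one per wire. Smaller circuits can be padded to this size. Let $\Phi_w(\gamma)$ be the matrix computed. Its $(i,j)$ entry is the sum, over the paths from input $j$ to output $i$, of the product of the constants on the path.

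A path uses a given wire $e$ at most once. Hence the $(i,j)$ entry of $\partial\Phi_w/\partial\gamma_e$ is the sum over paths from $j$ to the tail of $e$, times the sum over paths from the head of $e$ to $i$. So $\partial\Phi_w/\partial\gamma_e$ has rank at most one.

Consider the finitely many closed sets
\begin{equation}\label{eq:incidence}
\cV_w=\{(z,\gamma)\in\cZ\times\C^{2s}:\ \Phi_w(\gamma)=M(z)\}.
\end{equation}
The union of their projections to $\cZ$ is dense. Since $\cZ$ is irreducible, some irreducible component $\cV$ of some $\cV_w$ has dense projection. The characteristic is zero, so by generic smoothness there is a smooth point $(z,\gamma)$ of $\cV$, with $z$ smooth in $\cZ$, at which $\Tan_{(z,\gamma)}\cV\to\Tan_z\cZ$ is surjective.

Given $\dot z\in\Tan_z\cZ$, lift it to a tangent vector $(\dot z,\dot\gamma)$ of $\cV$. Differentiating the equation in (\ref{eq:incidence}) gives
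\[dM_z(\dot z)=\sum_{e}\dot\gamma_e\,\frac{\partial\Phi_w}{\partial\gamma_e}(\gamma).\]
The $2s$ matrices on the right do not depend on $\dot z$.
\end{proof}

For a subspace $\cY$ of $\bigoplus_\rho\C^{d_\rho\times d_\rho}$, let $\ad\cY$ be the space of maps $Z\mapsto YZ-ZY$ on $\bigoplus_\rho\C^{d_\rho\times d_\rho}$, where $Y\in\cY$.

\begin{theorem}\label{thm:commutator}
Let $\cZ\subseteq\cB$ be closed and irreducible, and suppose that $L(F_X)\le s$ for a dense set of $X\in\cZ$. Then for some smooth point $X\in\cZ$, the space $\cY=(\Tan_X\cZ)X^{-1}$ satisfies $R(\ad\cY)\le 2s$.
\end{theorem}
\begin{proof}
The derivative of $F_X(c)$ in the direction $YX$ is $YF_X(c)-F_X(c)Y$. So Lemma \ref{lem:tangent} bounds the rank of $(\ad\cY)\circ F_X$ by $2s$. Now compose with the fixed map $F_X^{-1}$.
\end{proof}

When $\cZ$ is a closed connected subgroup, $\cY$ is its Lie algebra, whatever the point $X$ may be.

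\section{A lower bound for all finite groups}

Matrix products sit inside commutators through the standard identity
\begin{equation}\label{eq:block}
Y=\begin{pmatrix}0&A\\0&0\end{pmatrix},\quad Z=\begin{pmatrix}0&0\\0&B\end{pmatrix}\quad\Longrightarrow\quad YZ-ZY=\begin{pmatrix}0&AB\\0&0\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $G$ be a nontrivial finite group. Then $L(F_X)\ge D(G)/55$ for all $X$ outside a proper closed subset of $\cB$. In particular, this bound holds with probability one when the irreps are unitary and are written in independent Haar-random orthonormal bases.
\end{theorem}
\begin{proof}
Let $s$ be the largest integer less than $D(G)/55$, and suppose that $\{X:L(F_X)\le s\}$ is dense in $\cB$. Proposition \ref{prop:trivial} gives $s\ge|G|$. Theorem \ref{thm:commutator} with $\cZ=\cB$ gives $R(\ad\cY)\le2s$ for $\cY=\bigoplus_\rho\C^{d_\rho\times d_\rho}$.

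For each $\rho$ with $d_\rho\ge2$, put $a_\rho=\lfloor d_\rho/2\rfloor\ge d_\rho/3$. Apply (\ref{eq:block}) in the upper left $2a_\rho\times2a_\rho$ corner of block $\rho$, with independent matrices $A,B$ for different $\rho$. By Theorem \ref{thm:sch},
\[2s\ \ge\ R\Big(\bigoplus_{d_\rho\ge2}\langle a_\rho,a_\rho,a_\rho\rangle\Big)\ \ge\ \sum_{d_\rho\ge2}a_\rho^\omega\ \ge\ \frac1{27}\sum_{d_\rho\ge2}d_\rho^{\,\omega}.\]
The one-dimensional irreps contribute at most $|G|\le s$ to $D(G)$. So $D(G)\le55s$, a contradiction.

For the last claim, the unitary elements of $\cB$ form a connected real analytic manifold that is dense in $\cB$. A nonzero regular function on $\cB$ therefore vanishes only on a null subset of it.
\end{proof}

\section{Exponent $\omega/2$ for integer representations}

Theorem \ref{thm:lower} leaves open the possibility that every basis with reasonably short entries lies in the exceptional set. In this section we rule that out for the affine groups. The first step is to show that every large space of matrices is hard to multiply by.

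\begin{lemma}\label{lem:subspace}
Let $n\ge2$, and let $\cT\subseteq\C^{n\times n}$ be a subspace of dimension $\delta$. The space of maps $B\mapsto AB$ on $\C^{n\times n}$, with $A\in\cT$, has rank at least $\delta\,n^{\omega-2}/(3\log n)$.
\end{lemma}
\begin{proof}
Assume $\delta\ge1$, and call the rank in question $R_0$. Each translate $P\cT Q$, with $P,Q$ unitary, gives the same rank. We show that a few translates span $\C^{n\times n}$.

Let $\Pi_{P,Q}$ be the orthogonal projection onto $P\cT Q$. Pairs of unitary matrices act irreducibly on $\C^{n\times n}$, so by Schur's lemma the average of $\Pi_{P,Q}$ is $(\delta/n^2)I$. Let $\mathcal W$ be a subspace of codimension $m$, and let $\Pi$ be the orthogonal projection onto $\mathcal W^\perp$. Then
\[\dim(\mathcal W+P\cT Q)-\dim\mathcal W=\operatorname{rank}(\Pi\,\Pi_{P,Q})\ge\operatorname{tr}(\Pi\,\Pi_{P,Q}),\]
because $\Pi\,\Pi_{P,Q}$ has norm at most one. The average of the trace is $m\delta/n^2$. So adding a suitable translate multiplies the codimension by at most $1-\delta/n^2$.

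It follows that $t=\lfloor(n^2/\delta)\ln (n^2)\rfloor+1\le3(n^2/\delta)\log n$ translates span everything. Therefore $n^\omega\le R(\langle n,n,n\rangle)\le tR_0$.
\end{proof}

Let $p=2n+1\ge5$ be prime, and let $G=\F_p\rtimes\F_p^*$, so that $|G|=\Theta(n^2)$. This group has $p-1$ irreps of dimension one. Its remaining irrep $\rho_0$, of dimension $2n$, is the permutation action on the vectors in $\C^{\F_p}$ with sum zero. In the basis $\{e_i-e_0:i\ne0\}$, all entries of $\rho_0(g)$ lie in $\{0,1,-1\}$. For $A\in\C^{n\times n}$ set
\[\rho_A(g)=\begin{pmatrix}I&A\\0&I\end{pmatrix}\rho_0(g)\begin{pmatrix}I&-A\\0&I\end{pmatrix},\]
and let $F_A$ be the DFT that uses $\rho_A$. Let $E_s$ be the closure of $\{A:L(F_A)\le s\}$.

\begin{lemma}\label{lem:dimension}
Every irreducible component of $E_s$ has dimension at most $6s\,n^{2-\omega}\log n$.
\end{lemma}
\begin{proof}
Take a component of dimension $\delta$, and embed it in $\cB$ by $A\mapsto\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$. The points with $L(F_A)\le s$ are dense in it, so Theorem \ref{thm:commutator} applies. The resulting space $\cY$ consists of the matrices $\left(\begin{smallmatrix}0&A'\\0&0\end{smallmatrix}\right)$, with $A'$ in a tangent space of dimension $\delta$. By (\ref{eq:block}) and Lemma \ref{lem:subspace}, we have $2s\ge\delta\,n^{\omega-2}/(3\log n)$.
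\end{proof}

Define the degree of a closed subset of $\C^a$ to be the sum of the degrees of its irreducible components. We use three standard facts about this notion, from the theory of B\'ezout's inequality \cite{Heintz,HS}:
\begin{enumerate}
\item[(i)] the zero set of any number of polynomials of degree at most $e$ has degree at most $e^a$;
\item[(ii)] passing to the closure of a linear projection does not increase the degree;
\item[(iii)] a closed set of dimension at most $\delta$ and degree $\Delta$ contains at most $\Delta K^\delta$ points of the grid $\{0,\dots,K-1\}^a$.
\end{enumerate}

\begin{theorem}\label{thm:integer}
Let $b\ge1$ be an integer. Among the $2^{bn^2}$ matrices $A\in\{0,\dots,2^b-1\}^{n\times n}$, all but at most $2^{bn^2/3}$ satisfy
\[L(F_A)>\frac{\min\{n^\omega,\ bn^2\}}{72\log n}.\]
\end{theorem}
\begin{proof}
Let $s$ be the integer part of the right side. We count the grid points in $E_s$. If $s<|G|$ there are none, by Proposition \ref{prop:trivial}. So assume $s\ge|G|\ge n^2$. Lemma \ref{lem:dimension} gives $\dim E_s\le n^2/12$.

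A wiring makes $2s+|G|\le3s$ choices, each among at most $3s$ nodes. Hence there are at most $(3s)^{3s}$ wirings. For each wiring $w$, the set of pairs $(A,\gamma)$ with $\Phi_w(\gamma)=F_A$ is defined by equations of degree at most $s$ in $n^2+2s\le3s$ variables. By (i) and (ii), and since $3s\le n^3$,
\[\deg E_s\le(3s)^{3s}s^{3s}\le n^{18s}\le2^{bn^2/4}.\]
By (iii), the number of grid points in $E_s$ is at most $2^{bn^2/4}\cdot2^{bn^2/12}=2^{bn^2/3}$.
\end{proof}

For these $A$, the entries of $\rho_A(g)$ are integers with $O(b+\log n)$ bits. Taking $b=\lceil|G|^\eta\rceil$, we obtain:

\begin{corollary}\label{cor:integer}
Fix $\eta>0$. The large irrep of $G=\F_p\rtimes\F_p^*$ can be written with integer entries of $O(|G|^\eta)$ bits so that the DFT needs
\[\Omega\big(|G|^{\min\{\omega/2,\ 1+\eta\}}/\log|G|\big)\]
operations. If all DFTs of this kind can be computed with $|G|^{1+o(1)}$ operations, then $\omega=2$.
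\end{corollary}

\section{A lower bound for adapted bases}\label{sec:adapted}

A set $\irr(G)$ is \emph{adapted} to a chain $G=G_0>G_1>\dots>G_\ell=\{1\}$ if, for each $i$, the restrictions to $G_i$ are block diagonal with irreducible blocks, and equivalent blocks are equal. Adapted sets exist for every chain. They are far from unique when restriction to $G_1$ produces large multiplicities, and this freedom is enough for our argument.

Write $\Sigma(G)=\sum_\rho d_\rho$. For a subgroup $H$ and $\sigma\in\irr(H)$, let $n_{\sigma\rho}$ be the multiplicity of $\sigma$ in the restriction of $\rho$.

\begin{lemma}\label{lem:adapted}
Fix a chain with $G_1=H$, and a positive integer $r\le|G|/(4\Sigma(G)\Sigma(H))$. Then some DFT adapted to the chain needs at least $\frac12R(\langle r,r,m\rangle)$ gates, where $m=\lceil|G|/(8r)\rceil$.
\end{lemma}
\begin{proof}
Let $F$ be adapted to the chain. The space of $\rho$ is $\bigoplus_\sigma\C^{n_{\sigma\rho}}\otimes\C^{d_\sigma}$, with $H$ acting on the second factors. Let $\cZ=\prod_{\rho,\sigma}\GL_{n_{\sigma\rho}}(\C)$ act on the first factors. Conjugation by $X\in\cZ$ fixes $\rho(h)$ for all $h\in H$, so $F_X$ is also adapted. Put $s=\max_{X\in\cZ}L(F_X)$. Theorem \ref{thm:commutator} gives $R(\ad\cY)\le2s$, where $\cY$ consists of all linear maps on the first factors.

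In each $\C^{n_{\sigma\rho}}$ mark $\lfloor n_{\sigma\rho}/(2r)\rfloor$ disjoint sets of $r$ coordinates. The marked coordinates give a subspace $P_\rho\cong\C^r\otimes\C^{u_\rho}$ of the space of $\rho$, where
\[u_\rho=\sum_\sigma\lfloor n_{\sigma\rho}/(2r)\rfloor d_\sigma\qquad\text{and}\qquad ru_\rho\le d_\rho/2.\]
For $A\in\C^{r\times r}$, let $Y_A\in\cY$ act as $A\otimes I$ on every $P_\rho$, and as zero on the unmarked coordinates. Suppose that each block $Z_\rho$ of $Z$ vanishes on $P_\rho$ and has image in $P_\rho$. Then $ZY_A=0$, so the commutator is $Y_AZ$. On the space of such $Z$, this map applies $A$ to $m'=\sum_\rho u_\rho(d_\rho-ru_\rho)$ independent vectors of length $r$. Hence $R(\langle r,r,m'\rangle)\le2s$. Finally,
\[m'\ \ge\ \frac12\sum_{\rho,\sigma}\Big(\frac{n_{\sigma\rho}}{2r}-1\Big)d_\sigma d_\rho\ =\ \frac{|G|}{4r}-\frac{\Sigma(G)\Sigma(H)}2\ \ge\ \frac{|G|}{8r}.\qedhere\]
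\end{proof}

Let $\omega(1,1,9)$ be the exponent of $R(\langle r,r,r^9\rangle)$ as a function of $r$. Taking tensor powers shows that $R(\langle r,r,r^9\rangle)\ge r^{\omega(1,1,9)}$ for every $r$. It is known that $10\le\omega(1,1,9)\le10+1/36$ \cite{ABZ}.

\begin{theorem}\label{thm:suzuki}
Let $G=\Sz(q)$, where $q=2^e$ and $e$ is an odd prime. For every chain of subgroups of $G$, some DFT adapted to that chain needs $\Omega(|G|^{\omega(1,1,9)/10})$ operations. So exponent one for all adapted bases, along any choice of chains, implies $\omega(1,1,9)=10$.
\end{theorem}
\begin{proof}
We use the following results of Suzuki \cite{Suz}. The group has order $q^2(q^2+1)(q-1)$ and has $q+3$ irreps. Every proper subgroup has order $O(q)$ or lies in a Borel subgroup $B$. The group $B$ has $q-1$ irreps of dimension one, one of dimension $q-1$, and two of dimension $(q-1)\sqrt{q/2}$.

By Cauchy--Schwarz, $\Sigma(G)=O(q^3)$. If $H\le B$, then $\Sigma(H)\le\Sigma(B)$, because every irrep of $H$ occurs in the restriction of an irrep of $B$. Also $\Sigma(H)\le|H|$ always. Hence $\Sigma(H)=O(q^{3/2})$ for every proper subgroup $H$.

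We may assume that $q$ is large. For a small enough absolute constant $c>0$, the integer $r=\lfloor c\sqrt q\rfloor$ satisfies the hypothesis of Lemma \ref{lem:adapted}, and $|G|/(8r)\ge r^9$. The lemma gives the lower bound $\frac12r^{\omega(1,1,9)}$, and $r=\Omega(|G|^{1/10})$.
\end{proof}

\section{A matching upper bound for all finite groups}

Fix $\theta$ with $\omega<\theta\le4$. In this section, constants in $O(\cdot)$ may depend on $\theta$. Multiplying a variable $d\times d$ matrix by a fixed one, on either side, takes $O(d^\theta)$ gates. So applying a fixed $h\times h$ matrix to $m$ vectors, in batches of $h$, takes
\begin{equation}\label{eq:batch}
O\big((mh+h^2)\,h^{\theta-2}\big)
\end{equation}
gates.

\subsection{Twisted group algebras}

A \emph{twisted group algebra} $\cA$ of $G$ is an associative algebra with a basis $\{u_g\}_{g\in G}$ such that $u_1=1$ and $u_gu_h\in\C^*u_{gh}$. It is semisimple. A DFT of $\cA$ maps the coefficients of $c\in\cA$ to $\bigoplus_\rho\rho(c)$, for a complete set of irreducible matrix representations of $\cA$. Put $D_\theta(\cA)=\sum_\rho d_\rho^{\,\theta}\ge|G|$, and define the \emph{overhead}
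\[\ov(\cA)=\max_F L(F)/D_\theta(\cA),\]
where $F$ ranges over all DFTs of $\cA$. Changing the bases of the irreps, or rescaling the $u_g$, costs $O(D_\theta(\cA))$ gates.

If $\cA$ is commutative, dividing each $u_g$ by its value under a one-dimensional representation turns $\cA$ into the group algebra of an abelian group. Its DFT then takes $O(|G|\log|G|)$ gates \cite[Chapter 13]{BCS}.

For $H\le G$, let $\cA_H$ be the span of $\{u_h\}_{h\in H}$, and define the multiplicities $n_{\sigma\rho}$ as before. Since $\cA$ is free of rank $[G:H]$ over $\cA_H$, Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
\sum_\sigma n_{\sigma\rho}d_\sigma=d_\rho,\qquad\sum_\rho n_{\sigma\rho}d_\rho=[G:H]\,d_\sigma.
\end{equation}
We have $d_\sigma\le d_\rho$ whenever $n_{\sigma\rho}>0$. Therefore
\begin{equation}\label{eq:mono}
[G:H]\,D_\theta(\cA_H)=\sum_{\sigma,\rho}n_{\sigma\rho}d_\sigma^{\,\theta-1}d_\rho\le\sum_{\sigma,\rho}n_{\sigma\rho}d_\sigma d_\rho^{\,\theta-1}=D_\theta(\cA).
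\end{equation}
In this notation, the single subgroup reduction of Beth and Clausen reads as follows.

\begin{lemma}\label{lem:single}
For $H\le G$, we have $\ov(\cA)\le\ov(\cA_H)+O([G:H])$.
\end{lemma}
\begin{proof}
Write $c=\sum_ic_iu_{g_i}$, with $c_i\in\cA_H$ and coset representatives $g_i$. By (\ref{eq:mono}), the DFTs of all the $c_i$ cost at most $\ov(\cA_H)D_\theta(\cA)$. In a basis adapted to $\cA_H$, the nonzero entries of $\rho(c_i)$ are copies of these outputs. Multiplying by the $\rho(u_{g_i})$, adding, and changing basis cost $O([G:H]D_\theta(\cA))$.
\end{proof}

\subsection{The normal subgroup reduction}

\begin{lemma}\label{lem:normal}
There is a constant $C$, depending only on $\theta$, such that for every normal subgroup $N$ of $G$,
\[\ov(\cA)\le\ov(\cA_N)+\max_{\cE}\ov(\cE)+C,\]
where $\cE$ ranges over twisted group algebras of subgroups of $G/N$.
\end{lemma}
\begin{proof}
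Choose matrix units $e^\sigma_{ij}$ for the simple blocks of $\cA_N$, and put $e^\sigma=\sum_ie^\sigma_{ii}$. For each $x\in G/N$, let $u_x$ be the basis element of a chosen coset representative. Then $G/N$ acts on the blocks by $u_x^{-1}e^\sigma u_x=e^{\sigma^x}$.

The elements $u_xe^{\sigma^x}_{ij}u_x^{-1}$ are another system of matrix units for block $\sigma$. Any two such systems are conjugate. So there is an invertible element $b_{\sigma,x}$ of that block for which $v_{\sigma,x}=b_{\sigma,x}u_x$ satisfies
\begin{equation}\label{eq:intertwine}
v_{\sigma,x}\,e^{\sigma^x}_{ij}=e^\sigma_{ij}\,v_{\sigma,x}\qquad\text{for all }i,j.
\end{equation}
Take $v_{\sigma,1}=e^\sigma$. The center of a block consists of scalars, so (\ref{eq:intertwine}) determines $v_{\sigma,x}$ within $e^\sigma\cA_Nu_x$ up to a scalar. It follows that
\begin{equation}\label{eq:groupoid}
v_{\sigma,x}\,v_{\sigma^x,y}\in\C^*\,v_{\sigma,xy},\qquad\text{and}\qquad v_{\sigma,x}\,v_{\tau,y}=0\quad\text{if }\tau\ne\sigma^x.
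\end{equation}

The elements $e^\sigma_{ij}v_{\sigma,x}$ form a basis of $\cA$, and we first express the input in this basis. Write $c=\sum_xc_xu_x$ with $c_x\in\cA_N$. Compute the DFT of each $c_x$, and multiply its block $\sigma$ on the right by $b_{\sigma,x}^{-1}$. By (\ref{eq:mono}), this costs at most $(\ov(\cA_N)+O(1))D_\theta(\cA)$.

Now fix an orbit $\cO$ of blocks. The basis elements with $\sigma\in\cO$ span a direct factor of $\cA$. Choose $o\in\cO$, with stabilizer $I\le G/N$. By (\ref{eq:groupoid}), the elements $v_{o,y}$ with $y\in I$ span a twisted group algebra $\cE$ of $I$, with identity $e^o$. For each $\sigma\in\cO$ choose $x_\sigma$ with $o^{x_\sigma}=\sigma$. Put $p_\sigma=v_{o,x_\sigma}$, and let $p'_\sigma$ be the multiple of $v_{\sigma,x_\sigma^{-1}}$ for which $p_\sigma p'_\sigma=e^o$. Consider the linear map
\[\C^{\cO\times\cO}\otimes\C^{d_o\times d_o}\otimes\cE\to\cA,\qquad E_{\sigma\tau}\otimes E_{ij}\otimes z\mapsto e^\sigma_{ij}\,p'_\sigma\,z\,p_\tau.\]
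By (\ref{eq:intertwine}) and (\ref{eq:groupoid}) it is multiplicative. For $z=v_{o,y}$, the image is a nonzero multiple of $e^\sigma_{ij}v_{\sigma,x}$, where $x=x_\sigma^{-1}yx_\tau$. As $y$ runs over $I$, this $x$ runs once over the elements with $\sigma^x=\tau$. So the map is an isomorphism onto the factor belonging to $\cO$, and in our bases it only rescales and permutes coordinates.

After rescaling, then, this factor of $c$ is a square matrix of size $f=|\cO|d_o$ with entries in $\cE$. Applying a DFT of $\cE$ to each entry gives the values on $c$ of the irreps of this factor. Their dimensions are $fd_\pi$, where $\pi$ runs over the irreps of $\cE$. The cost is at most
\[f^2\ov(\cE)\sum_\pi d_\pi^{\,\theta}\le\ov(\cE)\sum_\pi(fd_\pi)^\theta.\]
Summed over the orbits, this is at most $\max_\cE\ov(\cE)\cdot D_\theta(\cA)$. A final change of basis costs $O(D_\theta(\cA))$.
\end{proof}

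\subsection{The $LDU$ reduction}

The next lemma adapts the double subgroup reduction of \cite{HU}. Here the two subgroups overlap in a torus, which lets us bound the size of every matrix in the lifting step by their common index.

\begin{lemma}\label{lem:LDU}
Let $\cA$ be a twisted group algebra of a nontrivial group $G$, with $k$ irreps. Let $U,T,V$ be subgroups such that $|U|=|V|$, $T$ normalizes $U$ and $V$, the algebra $\cA_T$ is commutative, and the product map $U\times T\times V\to G$ is injective. Put $\nu=[G:UT]$, and suppose that
\[|G|\le\kappa\,|UTV|\qquad\text{and}\qquad k\nu^2\le\kappa\,|G|.\]
Then $\ov(\cA)=O(\kappa^3\log^2|G|)$.
\end{lemma}
\begin{proof}
Put $H=UT$, $K=TV$ and $n=|U|$. Both $H$ and $K$ have index $\nu$. Also $n^2|T|\le|G|$, so $n\le\nu$ and $\kappa\ge1$. By convexity, and since $\theta\le4$,
\begin{equation}\label{eq:convex}
D_\theta(\cA)\ge k\,(|G|/k)^{\theta/2}\ge|G|\,(\nu^2/\kappa)^{(\theta-2)/2}\ge|G|\,\nu^{\theta-2}/\kappa.
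\end{equation}
We first treat an input $c$ supported on $UTV$, in three steps.

\emph{Step 1.} Let $e_\chi$ run over the $|T|$ primitive idempotents of $\cA_T$. Rescale to write $c$ in terms of the products $u_xu_tu_y$. Then $n^2$ DFTs of $\cA_T$, of total cost $O(|G|\log|G|)$, give the coefficients in
\[c=\sum_\chi\ \sum_{x\in U,\,y\in V}c^\chi_{xy}\,(u_xe_\chi)(e_\chi u_y).\]

\emph{Step 2.} Choose matrix units $e^\sigma_{ij}$ for $\cA_H$ and $f^\tau_{ij}$ for $\cA_K$. The $n$ elements $u_xe_\chi$ are a basis of $\cA_He_\chi$. Another basis consists of the elements $e^\sigma_{a1}\xi$, where $\xi$ runs over a basis of $e^\sigma_{11}\cA_He_\chi$. Likewise $e_\chi\cA_K$ has a basis of elements $\zeta f^\tau_{1b}$, where $\zeta$ runs over a basis of $e_\chi\cA_Kf^\tau_{11}$. Passing to these bases takes two $n\times n$ products for each $\chi$. The total cost is $O(|T|n^\theta)=O(|G|\nu^{\theta-2})$. We now have
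\[c=\sum_{\sigma,\tau}\sum_{a,b}e^\sigma_{a1}\,z^{\sigma\tau}_{ab}\,f^\tau_{1b},\]
where each $z^{\sigma\tau}_{ab}$ is given by its coefficients on a list of products $\xi\zeta$ that depends only on $(\sigma,\tau)$.

The $|UTV|$ elements $e^\sigma_{a1}\xi\zeta f^\tau_{1b}$ span a space of dimension $|UTV|$, so each such list is linearly independent. It lies in $e^\sigma_{11}\cA f^\tau_{11}$, so its length is at most
\[h_{\sigma\tau}=\dim e^\sigma_{11}\cA f^\tau_{11}=\sum_\rho n_{\sigma\rho}n_{\tau\rho}.\]

\emph{Step 3.} Let $W_\rho$ be the space of $\rho$, and regard $W_\rho^*$ as a right module. Choose a basis $\{w_{\sigma i}\}_i$ of $e^\sigma_{11}W_\rho$ and a basis $\{\phi_{\tau j}\}_j$ of $W_\rho^*f^\tau_{11}$. Then $\{e^\sigma_{a1}w_{\sigma i}\}$ and $\{\phi_{\tau j}f^\tau_{1b}\}$ are bases of $W_\rho$ and $W_\rho^*$. The coefficient of $(e^\sigma_{a1}w_{\sigma i})\otimes(\phi_{\tau j}f^\tau_{1b})$ in $\rho(c)$ equals the coefficient of $w_{\sigma i}\otimes\phi_{\tau j}$ in $\rho(z^{\sigma\tau}_{ab})$. Thus for each $(\sigma,\tau)$ we must apply one fixed matrix, with $h_{\sigma\tau}$ rows and at most that many columns, to $d_\sigma d_\tau$ vectors.

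Let $J_H=(n_{\sigma\rho})$ and $J_K=(n_{\tau\rho})$. By (\ref{eq:frob}), the nonnegative symmetric matrix $J_HJ_H^{\top}$ has the positive eigenvector $(d_\sigma)$, with eigenvalue $\nu$. So $J_H$ has operator norm $\sqrt\nu$, and the same holds for $J_K$. Hence the matrix $(h_{\sigma\tau})=J_HJ_K^{\top}$ has norm at most $\nu$ and rank at most $k$. Together with (\ref{eq:frob}), this gives
\[h_{\sigma\tau}\le\nu,\qquad\sum_{\sigma,\tau}h_{\sigma\tau}^2\le k\nu^2\le\kappa|G|,\qquad\sum_{\sigma,\tau}d_\sigma d_\tau h_{\sigma\tau}=|G|.\]
By (\ref{eq:batch}), Step 3 costs $O(\kappa|G|\nu^{\theta-2})$.

Two more products for each $\rho$ put $\rho(c)$ in the prescribed basis. By (\ref{eq:convex}), the total cost so far is $O((\kappa^2+\log|G|)D_\theta(\cA))$. An input supported on a translate $UTVg$ needs only a further rescaling and a multiplication by each $\rho(u_g)$.

Finally, as in \cite{HU}, we cover $G$ by random translates. A given element is missed by $t$ of them with probability at most $e^{-t/\kappa}$, so $O(\kappa\log|G|)$ translates suffice. Split the input among them and add the results.
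\end{proof}

\subsection{Simple groups and the main theorem}

\begin{lemma}\label{lem:simple}
For each $\epsilon>0$, every twisted group algebra $\cA$ of a finite simple group $S$ has $\ov(\cA)=O_\epsilon(|S|^\epsilon)$.
\end{lemma}
\begin{proof}
We use the Classification Theorem. The trivial algorithm gives $\ov(\cA)\le|S|$, so we may ignore finitely many groups. If $S$ is cyclic, then $\cA$ is commutative and $\ov(\cA)=O(\log|S|)$. If $S=A_m$, then Lemma \ref{lem:single} along $A_m>A_{m-1}>\cdots$ gives $\ov(\cA)=O(m^2)$.

There remain the groups of Lie type, for which we use the following standard facts \cite{Carter,MT}. With finitely many exceptions, the Schur cover $\tilde S$ of $S$ is the group of fixed points of a Steinberg endomorphism on a simply connected simple algebraic group. Let $r$ be the rank of that algebraic group and $W$ its Weyl group. Let $q\ge\sqrt2$ be the absolute value of the eigenvalues of the endomorphism on the character lattice. Then
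\[\log|W|=O(r\log(r+1))\qquad\text{and}\qquad\log|S|=\Omega(r^2).\]
The center of $\tilde S$ has order at most $r+1$. It lies in a maximally split torus $\tilde T$, which is abelian of order at least $(q-1)^r$.

Let $T$ be the image of $\tilde T$ in $S$, and let $U,V$ be the unipotent radicals of two opposite Borel subgroups containing $T$. Then $|U|=|V|$, the group $T$ normalizes both, and $U\times T\times V\to S$ is injective. The Bruhat decomposition gives $\nu=[S:UT]\le|W||U|$. By a theorem of Fulman and Guralnick \cite[Theorem 1.1]{FG}, $\tilde S$ has at most $27.2\,q^r$ conjugacy classes.

After rescaling its basis, $\cA$ is the quotient of $\C[\tilde S]$ belonging to a character of the center. So $\cA_T$ is commutative, and $\cA$ has $k\le27.2\,q^r$ irreps. Using $|S|=|T||U|\nu$ and $q/(q-1)<4$, we get
\[\frac{|S|}{|UTV|}=\frac{\nu}{|U|}\le|W|,\qquad\frac{k\nu^2}{|S|}=\frac k{|T|}\cdot\frac\nu{|U|}\le28\cdot4^r(r+1)|W|.\]
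Thus Lemma \ref{lem:LDU} applies with $\log\kappa=O(r\log(r+1))=O(\sqrt{\log|S|}\,\log\log|S|)$.
\end{proof}

\begin{theorem}[main]\label{thm:main}
For each $\epsilon>0$ there is a constant $c_\epsilon$ such that every nontrivial finite group $G$ satisfies
\[\frac1{55}\sum_{\rho\in\irr(G)}d_\rho^{\,\omega}\ \le\ \max_{X\in\cB}L(F_X)\ \le\ c_\epsilon|G|^\epsilon\sum_{\rho\in\irr(G)}d_\rho^{\,\omega}.\]
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{thm:lower}. For the upper bound, assume $\epsilon\le1$ and take $\theta=\omega+\epsilon$. By Lemma \ref{lem:simple}, there is a number $\mu=O_\epsilon(|G|^{\epsilon/4})$ that bounds the overhead of all twisted group algebras of simple groups of order at most $|G|$. Let $C\ge0$ be the constant of Lemma \ref{lem:normal}.

We claim that every twisted group algebra $\cA$ of a group $\Gamma$ with $2\le|\Gamma|\le|G|$ satisfies
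\[\ov(\cA)\le(\mu+C)\log|\Gamma|-C.\]
The right side is at least $\mu$, so this holds if $\Gamma$ is simple. Otherwise choose a proper nontrivial normal subgroup $N$. The trivial group has overhead zero, so Lemma \ref{lem:normal} and induction on the order give
\[\ov(\cA)\le\big((\mu+C)\log|N|-C\big)+\big((\mu+C)\log|\Gamma/N|-C\big)+C,\]
which proves the claim.

In particular $\ov(\C[G])=O_\epsilon(|G|^{\epsilon/2})$. Since $d_\rho\le|G|^{1/2}$, we also have $D_\theta(\C[G])\le|G|^{\epsilon/2}D(G)$.
\end{proof}

\begin{corollary}\label{cor:exponent}
In prescribed bases, the class of all finite groups has exponent $\alpha$ if and only if $\alpha\ge\omega/2$. In particular, it has exponent one if and only if $\omega=2$.
\end{corollary}
\begin{proof}
We always have $D(G)\le|G|^{\omega/2}$. For $G=\F_p\rtimes\F_p^*$ we have $D(G)\ge(p-1)^\omega=\Omega(|G|^{\omega/2})$.
\end{proof}

The same quantity governs filtering, a problem whose statement involves no choice of bases for the irreps.

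\begin{corollary}
For every $a\in\C[G]$, the map $c\mapsto ac$ can be computed with $O_\epsilon(|G|^\epsilon D(G))$ operations. For all $a$ outside a proper closed set, it needs at least $D(G)/2$ operations.
\end{corollary}
\begin{proof}
For the upper bound, apply a DFT, multiply each block by $\rho(a)$, and invert. The inverse DFT costs no more than the DFT, up to a constant factor and $O(|G|)$ operations \cite[Corollary 13.40]{BCS}. For the lower bound, apply Lemma \ref{lem:tangent} with $\cZ=\C[G]$, where $M(a)$ is left multiplication by $a$. Since $M$ is linear, the image of its differential is the space of all left multiplications. This space is isomorphic to $\bigoplus_\rho\langle d_\rho,d_\rho,d_\rho\rangle$, so its rank is at least $D(G)$ by Theorem \ref{thm:sch}.
\end{proof}

\section{Conclusions}

The main remaining problem is whether every finite group has \emph{some} basis in which the DFT can be computed exactly with $|G|^{1+o(1)}$ operations. Our results limit the form that a solution can take. Unless $\omega=2$, it cannot tolerate an arbitrary change of basis. Unless $\omega(1,1,9)=10$, it must use more about its bases than the fact that they are adapted to a chain of subgroups.

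Two further questions concern the lower bound. Does Corollary \ref{cor:integer} have an analogue for representations whose entries have only $O(\log|G|)$ bits? Our counting argument needs the representation to carry more bits than the circuit has gates. And does Theorem \ref{thm:lower} hold over algebraically closed fields of positive characteristic not dividing $|G|$? There the projection in Lemma \ref{lem:tangent} might be inseparable.

\begin{thebibliography}{99}

\bibitem{ABZ} A.~Amanov, M.~van den Berg, and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{Baum} U.~Baum. Existence and efficient construction of fast Fourier transforms on supersolvable groups. \emph{Computational Complexity} 1 (1991), 235--256.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

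\bibitem{Carter} R.~W. Carter. \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}. Wiley, 1985.

\bibitem{Clausen} M.~Clausen. Fast generalized Fourier transforms. \emph{Theoretical Computer Science} 67 (1989), 55--63.

\bibitem{CB} M.~Clausen and U.~Baum. \emph{Fast Fourier Transforms}. BI-Wissenschaftsverlag, 1993.

\bibitem{FG} J.~Fulman and R.~Guralnick. Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements. \emph{Trans. Amer. Math. Soc.} 364 (2012), 3023--3070.

\bibitem{Heintz} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoretical Computer Science} 24 (1983), 239--277.

\bibitem{HS} J.~Heintz and C.-P. Schnorr. Testing polynomials which are easy to compute. In \emph{STOC 1980}, 262--272.

\bibitem{HU} C.~C.-Y. Hsu and C.~Umans. A new algorithm for fast generalized DFTs. arXiv:1707.00349. Preliminary version in \emph{SODA 2018}.

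\bibitem{MT} G.~Malle and D.~Testerman. \emph{Linear Algebraic Groups and Finite Groups of Lie Type}. Cambridge University Press, 2011.

\bibitem{Maslen} D.~K. Maslen. The efficient computation of Fourier transforms on the symmetric group. \emph{Math. Comp.} 67 (1998), 1121--1147.

\bibitem{MR} D.~K. Maslen and D.~N. Rockmore. Separation of variables and the computation of Fourier transforms on finite groups, I. \emph{J. Amer. Math. Soc.} 10 (1997), 169--214.

\bibitem{MRW} D.~Maslen, D.~N. Rockmore, and S.~Wolff. Separation of variables and the computation of Fourier transforms on finite groups, II. arXiv:1512.02445.

\bibitem{OAI} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.

\bibitem{Sch} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.} 10 (1981), 434--455.

\bibitem{Suz} M.~Suzuki. On a class of doubly transitive groups. \emph{Ann. of Math.} 75 (1962), 105--145.

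\bibitem{U19} C.~Umans. Fast generalized DFTs for all finite groups. In \emph{FOCS 2019}. arXiv:1901.02536.

\bibitem{WHT} \emph{Depth-size tradeoffs for the Walsh--Hadamard transform}. Preprint, arXiv:2612.27217.

\bibitem{QL} \emph{Quasi-linear Fourier transforms for solvable groups and for $\SL_2(\F_q)$}. Preprint, arXiv:2612.42441.

\end{thebibliography}

\end{document}
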